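\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bx}{\bar\xi}

\begin{document}

\title{All static solutions generated from uncharged seeds in
Einstein-Maxwell-dilaton gravity with arbitrary coupling, and the obstruction
to rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every dilaton coupling $\alpha>0$ we find all static charged solutions of
Einstein-Maxwell-dilaton gravity that share their three-metric with a
stationary vacuum or Einstein-dilaton solution. No spatial symmetry, boundary
condition or relation between the potentials is assumed. For
$\alpha\neq\sqrt3$ we also classify the totally geodesic submanifolds of the
stationary potential space, and prove that no charged solution has potentials
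that are functions of a Kerr Ernst potential, analytic at spatial infinity.
\end{abstract}

\vskip2pc

Four-dimensional Einstein-Maxwell-dilaton (EMD) gravity is governed by the
action \cite{GHS}
\begin{equation}
{\cal A}=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-2\partial_\mu\varphi\,
\partial^\mu\varphi-e^{-2\alpha\varphi}F_{\mu\nu}F^{\mu\nu}\right).
\end{equation}
We use the signature $(-,+,+,+)$, take $\alpha>0$, and write
$\kappa=\sqrt{1+\alpha^2}$ and $\delta=3-\alpha^2$.

Yazadjiev \cite{Y1,Y2} attached three classes of electric EMD solutions to
each static vacuum solution, called the seed. They have the three-metric of the
seed, and they come from assuming that all potentials depend on one harmonic
function. Our purpose is to remove this assumption and find \emph{all} static
charged solutions with the three-metric of a given uncharged seed, which may be
rotating and may carry a dilaton. We then decide whether such methods can
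produce charged rotating solutions.

Write a stationary metric as
\begin{equation}
ds^2=-e^{2u}(dt+\omega_idx^i)^2+e^{-2u}h_{ij}dx^idx^j .
\end{equation}
The matter fields are independent of $t$, and the orbit space $\Sigma$ is
connected and simply connected. Let $\psi$, $v$, $w$ be the twist, electric and
magnetic potentials, and put $U_\pm=u\pm\alpha\varphi$. The five potentials form
a map $X=(u,\varphi,\psi,v,w)$ from $\Sigma$ to a space $\T$ with metric
\begin{gather}
G=(\theta^1)^2+(\theta^2)^2+(\theta^3)^2-(\theta^4)^2-(\theta^5)^2,
\qquad \theta^1=du,\quad\theta^2=d\varphi,\nonumber\\
\theta^3=e^{-2u}(d\psi+v\,dw-w\,dv),\quad
\theta^4=e^{-U_+}dv,\quad\theta^5=e^{-U_-}dw .
\end{gather}
By \cite{GGK}, with the potentials rescaled by constants, the field equations
say that $X$ is a harmonic map of $(\Sigma,h)$ and that
\begin{equation}\label{ein}
\Ric(h)=2X^*G .
\end{equation}
They are invariant under the duality $(\varphi,v,w)\to(-\varphi,w,-v)$.
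Uncharged solutions have $v=w=0$. They are maps into $H^2\times\mathbb R$, where
$H^2$ has curvature $-4$.

Two standard facts will be used. First, the system is elliptic in harmonic
coordinates, so smooth solutions are analytic \cite{Morrey}. An identity that
holds on an open set therefore holds on $\Sigma$. Second, if $X=f\circ y$, the
tension fields satisfy \cite{ES}
\begin{equation}\label{comp}
\mathrm{tr}\,\nabla dX=df(\mathrm{tr}\,\nabla dy)+B_{ab}\Gamma^{ab},\qquad
B=\nabla df,\quad \Gamma^{ab}=D_iy^aD^iy^b,
\end{equation}
where $D$ is the connection of $h$. In particular, let a harmonic map have rank
two, and let $\II$ be the second fundamental form of its image with respect to
any normal vector. Then $\Gamma^{ab}$ is positive definite and
\begin{equation}\label{trace}
\II_{ab}\Gamma^{ab}=0,\qquad\hbox{hence}\qquad\det\II\le0 .
\end{equation}

We begin with static solutions. For them $X^*\theta^3=0$, so $dv\wedge dw=0$,
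and the harmonic map equations read
\begin{gather}
\Delta u=e^{-2U_+}|Dv|^2+e^{-2U_-}|Dw|^2,\quad
\Delta\varphi=\alpha\left(e^{-2U_+}|Dv|^2-e^{-2U_-}|Dw|^2\right),\nonumber\\
D^i(e^{-2U_+}D_iv)=0,\qquad D^i(e^{-2U_-}D_iw)=0. \label{static}
\end{gather}
When $w$ is constant we use the variables $U=U_+$, $\Lambda=\kappa v$ and
$\Psi=\alpha u-\varphi$ of \cite{Y1}. Then
\begin{gather}
\Delta U=e^{-2U}|D\Lambda|^2,\qquad D^i(e^{-2U}D_i\Lambda)=0,\qquad
\Delta\Psi=0,\nonumber\\
\kappa^2G=dU^2-e^{-2U}d\Lambda^2+d\Psi^2 . \label{el}
\end{gather}
Substitution shows that each of the following families solves the field
equations. All of $\chi$, $\chi_1$, $\chi_2$, $H$ are harmonic functions on
$(\Sigma,h)$.

\medskip\noindent
(a) The potentials are functions of $\chi$ satisfying
\begin{gather*}
u''=q^2e^{2U_+}+p^2e^{2U_-},\qquad
\varphi''=\alpha\left(q^2e^{2U_+}-p^2e^{2U_-}\right),\\
v'=qe^{2U_+},\qquad w'=pe^{2U_-},
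\end{gather*}
with constants $(q,p)\ne0$. The quantity
$\epsilon=u'^2+\varphi'^2-q^2e^{2U_+}-p^2e^{2U_-}$ is constant, and
$\Ric(h)=2\epsilon\,d\chi^2$.

\medskip\noindent
(b) $\Ric(h)=2\,d\chi^2$, the function $H>0$ is otherwise arbitrary, $w=0$ and
\[
e^{2u}=H^{-2/\kappa^2}e^{2\alpha\chi/\kappa},\qquad
e^{2\varphi}=H^{-2\alpha/\kappa^2}e^{-2\chi/\kappa},\qquad
v=\pm\frac1{\kappa H}.
\]

\noindent
(c) $\Ric(h)=2(d\chi_1^2+d\chi_2^2)$, $\chi_1>0$, $w=0$ and, with a constant
$\eta>0$,
\[
e^{U}=\frac{\eta}{\sinh\kappa\chi_1},\qquad
\Lambda=\pm\eta\coth\kappa\chi_1,\qquad\Psi=\kappa\chi_2 .
\]

Family (a) is the geodesic ansatz of Neugebauer and Kramer \cite{NK}. For $p=0$
and $\epsilon=1$ it gives the three classes of \cite{Y1}. Family (c) results from
the $GL(2,R)$ action of \cite{Y1} on a static Einstein-dilaton seed. The
axisymmetric cases of (b) and (c) were found by Matos, N\'u\~nez and Quevedo
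\cite{MNQ}. What we have to prove is that there is nothing else.

Let $X$ be a static solution with $F\ne0$, and suppose that its three-metric
also belongs to an uncharged stationary solution $\hat X$. Then
$X^*G=\hat X^*G$ is positive semidefinite. We work on a small open set where
$(dv,dw)\ne0$ and where $dX$ and $\Ric(h)$ have constant ranks. There $v$, $w$
and $\psi$ are functions of a single function $y$ with $dy\neq0$. So $X$ takes
values in a three-dimensional submanifold $\N\subset\T$ with coordinates
$(u,\varphi,y)$ and metric
\begin{equation}\label{N}
du^2+d\varphi^2-n^2dy^2,\qquad
n^2=v'(y)^2e^{-2U_+}+w'(y)^2e^{-2U_-}>0 .
\end{equation}
Projecting the tension field shows that $X$ is harmonic as a map into $\N$. Its
rank is at most two, because (\ref{N}) is indefinite.

The main point is that $n$ is convex on the Euclidean $(u,\varphi)$-plane. Let
$\mu_+$ and $\mu_-=1-\mu_+$ be the fractions of $n^2$ contributed by the two
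terms in (\ref{N}). Differentiating along a straight line with unit tangent
$\tau$, at fixed $y$, we find
\begin{equation}\label{convex}
\frac{\ddot n}{n}=(\mu_+\dot U_++\mu_-\dot U_-)^2
+2\mu_+\mu_-(\dot U_+-\dot U_-)^2\ \ge0 .
\end{equation}
Since $\alpha\neq0$, the derivatives $\dot U_\pm$ cannot both vanish. Hence
\begin{equation}\label{eq}
\ddot n=0\quad\Longleftrightarrow\quad
w'=\dot U_+=0\quad\hbox{or}\quad v'=\dot U_-=0 .
\end{equation}

Suppose that $X$ has rank one. By (\ref{comp}) its image is a geodesic and the
affine parameter $\chi$ is harmonic, so (\ref{static}) gives family (a). This
description is global. If $q\ne0$, say, the form $q^{-1}e^{-2U_+}dv$ is closed on
$\Sigma$ by analyticity, and it defines $\chi$ everywhere. The geodesic cannot
end at a value taken by $\chi$. Indeed, near any point of $\Sigma$ the potentials
are bounded, and so are their $\chi$-derivatives because $\epsilon$ is constant.

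Suppose that $X$ has rank two, with image $S$. The sections $y=\rm const$ of $S$
are plane curves $\gamma_y(\sigma)$ with unit tangent $\tau$ and unit normal
$\nu$. We can choose $\sigma$ so that $\partial_\sigma\gamma=\ell\tau$ and
$\partial_y\gamma=\zeta\nu$. The metric induced on $S$ is
\[
G_S=\ell^2d\sigma^2+(\zeta^2-n^2)\,dy^2 ,
\]
so either $\zeta^2=n^2$ or $\zeta^2>n^2$ throughout. We show that $\ddot n=0$ in
the direction $\tau$ in both cases.

In the first case orient $\nu$ so that $\zeta=n$. The null vector
$k=\partial_y+n\nu$ is both tangent and normal to $S$. The second fundamental
form along $k$ has $\II(k,\cdot)=0$, so it is a multiple of $d\sigma^2$, and by
(\ref{trace}) it vanishes. The planes $y=\rm const$ are totally geodesic in $\N$.
Thus $\II_{\sigma\sigma}$ equals $n\ell^2$ times the curvature of $\gamma_y$, and
the curves are straight lines, $\gamma\cdot\nu(y)=d(y)$. Their normal velocity
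$n=\zeta=d'-\gamma\cdot\nu'$ is affine along each line. Hence $\ddot n=0$.

In the second case $S$ is spacelike, and we compute its Gaussian curvature $K$
twice. The seed has a Riemannian target, so the kernel of $d\hat X$ is the kernel
of $\Ric(h)$, which is also the kernel of $dX$. Therefore $\hat X$ factors through
an isometric immersion of $S$ into $H^2\times\mathbb R$. This space has
non-positive curvature, so the Gauss equation and (\ref{trace}) give $K\le0$.

On the other hand, the only non-zero curvature components of (\ref{N}) are those
determined by $G(R(\tau,\partial_y)\partial_y,\tau)=n\ddot n$, for $\tau$ in the
$(u,\varphi)$-plane. The unit normal of $S$ in $\N$ is timelike, so the Gauss
equation in $\N$ reads
\begin{equation}
K=\frac{n\ddot n}{\zeta^2-n^2}-\frac{\det\II}{\det G_S}.
\end{equation}
Both terms are non-negative, by (\ref{convex}) and (\ref{trace}). It follows that
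$K=0$ and $\ddot n=0$.

By (\ref{eq}), after a duality if necessary, $w$ is constant and $U$ is a
function of $\Lambda$ on an open set. Equations (\ref{el}) then give
$d^2(e^{2U})/d\Lambda^2=2$. After a shift of $\Lambda$ we have
\[
e^{2U}=\Lambda^2-\beta,\qquad
\kappa^2X^*G=\beta e^{-4U}d\Lambda^2+d\Psi^2 ,
\]
with a constant $\beta$, and these relations extend to $\Sigma$. Since $X$ has
rank two, $d\Lambda$ and $d\Psi$ are independent, which forces $\beta\ge0$. If
$\beta=0$ put $H=1/|\Lambda|$. If $\beta=\eta^2>0$ put
$\coth\kappa\chi_1=|\Lambda|/\eta$. The Maxwell equation says that $H$, or
$\chi_1$, is harmonic, and we arrive at (b) or (c).

For vacuum seeds more can be said. If the seed is static, $\Ric(h)$ has rank at
most one. In (c) this forces $d\chi_1\wedge d\chi_2=0$, so that the solution
belongs to (a). If the seed has $du\wedge d\psi\not\equiv0$, then $\Ric(h)$ has
rank two and $K=-4$, which was excluded above. We have proved

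\begin{thm}\label{t1}
Let $\alpha>0$, and let $h$ be the three-metric of a stationary vacuum or
Einstein-dilaton solution. Up to duality and additive constants in $v$ and $w$,
every static EMD solution with $F\ne0$ and three-metric $h$ belongs to one of the
families {\rm(a)}, {\rm(b)}, {\rm(c)}. In particular:
\begin{enumerate}
\item Every dyonic solution of this kind belongs to {\rm(a)}.
\item For a static vacuum seed with non-flat $h$, the solutions are exactly
{\rm(a)} with $\epsilon=1$ and {\rm(b)}. Up to sign and an additive constant,
$\chi$ is the potential $u$ of the seed.
\item For a vacuum seed with $du\wedge d\psi\not\equiv0$ there is no such
solution.
\end{enumerate}
\end{thm}

The electric solutions that a vacuum seed yields beyond those of \cite{Y1} are
thus given by one free harmonic function. As an example take the Schwarzschild
seed, with $h=dr^2+(r^2-M^2)d\Omega^2$ and $e^{2\chi}=(r-M)/(r+M)$, and let
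\[
H=1+\sum_A\frac{b_A}{\sqrt{r^2+r_A^2-2rr_A\cos\gamma_A-M^2\sin^2\gamma_A}},
\qquad b_A>0,\quad r_A>M .
\]
Here $\gamma_A$ is the angle from an arbitrary direction attached to the $A$-th
centre. Each term is the known potential of a static scalar charge
\cite{Wiseman}. Family (b) then gives explicit asymptotically flat solutions,
in general without spatial symmetry, which reduce for $M=0$ to those of Shiraishi
\cite{Sh}. They are not regular black holes, since the dilaton diverges at the
centres and at $r=M$.

\bigskip

We now allow the generated solution to rotate, and assume from here on that
$\alpha\ne\sqrt3$. We need the curvature of $\T$. Let $e_a$ be the frame dual to
$\theta^a$, write $Y=\sum Y_ae_a$ and $\langle Y,Z\rangle=G(Y,Z)$, and put
$\lambda_\pm=e_1\pm\alpha e_2$. The non-zero brackets are
\begin{gather*}
[e_1,e_3]=2e_3,\quad [e_1,e_4]=e_4,\quad [e_1,e_5]=e_5,\\
[e_2,e_4]=\alpha e_4,\quad [e_2,e_5]=-\alpha e_5,\quad [e_4,e_5]=-2e_3 .
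\end{gather*}
Define $(Y\wedge Z)W=\langle Y,W\rangle Z-\langle Z,W\rangle Y$ and
$J=e_4\wedge e_5$. The Levi-Civita connection is $\nabla_{e_a}e_b=L_ae_b$, where
$L_1=L_2=0$ and
\[
L_3=2e_3\wedge e_1+J,\quad L_4=e_4\wedge\lambda_++e_5\wedge e_3,\quad
L_5=e_5\wedge\lambda_--e_4\wedge e_3 ,
\]
since these operators are skew and reproduce the brackets. The velocity of a
geodesic therefore obeys
\begin{align}
\dot Y_2&=\alpha(Y_4^2-Y_5^2), & \dot Y_4&=(Y_1+\alpha Y_2)Y_4-2Y_3Y_5,
\nonumber\\
\dot Y_3&=2Y_1Y_3, & \dot Y_5&=(Y_1-\alpha Y_2)Y_5+2Y_3Y_4 . \label{geo}
\end{align}
The rule $[L,Y\wedge Z]=LY\wedge Z+Y\wedge LZ$ gives
\begin{gather}
[L_3,L_4]=L_5,\quad[L_3,L_5]=-L_4,\quad[L_4,L_5]=-L_3+\delta J,\quad
[L_3,J]=0,\nonumber\\
[L_4,J]=L_5+2\alpha\,e_5\wedge e_2,\qquad
[L_5,J]=-L_4+2\alpha\,e_4\wedge e_2 . \label{comm}
\end{gather}
Put $L_V=\sum V_aL_a$. For skew operators $A$, $A'$ let $A\otimes A'$ denote the
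tensor $(Y,Z)\mapsto\langle AY,Z\rangle A'$. From
$R(e_a,e_b)=[L_a,L_b]-L_{[e_a,e_b]}$ we obtain
\begin{equation}\label{R}
R=L_3\otimes L_3-L_4\otimes L_4-L_5\otimes L_5+\delta\,J\otimes J .
\end{equation}
The frame components of $R$ are constant, so $\nabla_V$ acts on each factor by
the commutator with $L_V$. By (\ref{comm}) all terms cancel except
\begin{equation}\label{dR}
\nabla_VR=2\alpha\delta\,(J\otimes Q_V+Q_V\otimes J),\qquad
Q_V=\hat V\wedge e_2,\quad \hat V=V_5e_4+V_4e_5 .
\end{equation}

For a real vector $W$ define the complex numbers $g_W=W_1+iW_3$ and
$m_W=W_4+iW_5$. We call $m_W$ the Maxwell part of $W$. Fix real vectors $Y$, $Z$
and put
\[
c_a=\langle L_aY,Z\rangle,\qquad c=c_4+ic_5,\qquad
j=\langle JY,Z\rangle={\rm Im}(\bar m_Ym_Z).
\]
By (\ref{R}), the vector $W'=R(Y,Z)W$ has components
\begin{gather}
g_{W'}=-2ic_3g_W+\bar c\,m_W,\qquad W'_2=\alpha\,{\rm Re}(c\,m_W),\nonumber\\
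m_{W'}=-i(c_3+\delta j)m_W+c\,g_W+\alpha W_2\bar c . \label{Rc}
\end{gather}
By (\ref{dR}), $(\nabla_VR)(Y,Z)W=2\alpha\delta\,T(V,W)$, where
$s(V,W)={\rm Im}(m_Vm_W)$ and
\begin{equation}\label{T}
T(V,W)=-j\,s(V,W)e_2-jW_2\hat V+\big(Y_2\,s(V,Z)-Z_2\,s(V,Y)\big)JW .
\end{equation}

Let $S\subset\T$ be connected and totally geodesic, with $2\le\dim S\le4$. Its
induced metric may be degenerate. Each tangent space $\Pi$ of $S$ is preserved by
$R$ and by $\nabla R$. Since $S$ is locally the exponential of $\Pi$, it is
analytic, and we may work on an open set where the real-linear map
$W\mapsto m_W$ has constant rank on $\Pi$. If the rank is zero, $v$ and $w$ are
constant.

The rank cannot be two. Otherwise choose $Y,Z\in\Pi$ with $m_Y=1$ and $m_Z=i$.
Then (\ref{T}) gives
\[
T(Y,Z)+T(Z,Y)=-2e_2,\qquad T(Y,Y)=-2Y_2e_5,\qquad T(Z,Z)=-2Z_2e_4 .
\]
So $e_2\in\Pi$. Adding multiples of $e_2$ to $Y$ and $Z$ we can make $Y_2$ and
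$Z_2$ non-zero, so $e_4,e_5\in\Pi$. Applying $R(e_2,e_4)=-\alpha L_4$ to $e_4$
and $e_5$ gives $\lambda_+,e_3\in\Pi$. Thus $\dim\Pi=5$, a contradiction.

Let the rank be one. If $\theta^5=0$ on an open part of $S$, then (\ref{geo})
gives $Y_3Y_4=0$ for all tangent vectors, so $\theta^3=0$. The case $\theta^4=0$
is dual. Otherwise there is an open set on which we can choose $Y\in\Pi$ with
$Y_4Y_5\ne0$. Let $Z\in\Pi$ be any non-zero vector with $m_Z=0$. Then
$T(Y,Y)=-2Z_2Y_4Y_5\,JY$ lies in $\Pi$. But $m_{JY}=-im_Y$ is not a real multiple
of $m_Y$, so $Z_2=0$.

For such a $Z$ we have $c=-\bar g_Zm_Y$ and $g_Z\neq0$. By (\ref{Rc}), the vector
$R(Y,Z)Z+|g_Z|^2Y\in\Pi$ has zero Maxwell part. By the previous step its
$e_2$-component $|g_Z|^2Y_2$ must vanish too. Hence $\varphi$ is constant on $S$.
The equation for $\dot Y_2$ now gives $\theta^5=\pm\theta^4$ on $S$, and comparing
the equations for $\dot Y_4$ and $\dot Y_5$ gives $\theta^3=0$.

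We conclude that $S$ lies in one of the following submanifolds, each of which is
totally geodesic by (\ref{geo}):
\begin{enumerate}
\item[(i)] $v$, $w$ constant (the uncharged sector $H^2\times\mathbb R$);
\item[(ii)] $w$ constant, $\theta^3=0$ (the electrostatic sector
$AdS_2\times\mathbb R$);
\item[(iii)] $v$ constant, $\theta^3=0$ (the magnetostatic sector
$AdS_2\times\mathbb R$);
\item[(iv)] $\varphi$ constant, $\theta^3=0$, $\theta^4=\pm\theta^5$ (a static
Einstein-Maxwell sector $AdS_2$).
\end{enumerate}
Consider a curvature-invariant plane in one of the products (i)--(iii), spanned
by $Y$ and $Z$. If it projects onto the two-dimensional factor, then $R(Y,Z)Y$
and $R(Y,Z)Z$ span that factor, so the plane is tangent to it. Otherwise it
contains the direction of $\mathbb R$. The totally geodesic surfaces in
(i)--(iii) are therefore the two-dimensional factors and the products of their
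geodesics with $\mathbb R$.

This list controls the methods that act pointwise on the potentials. Take any
seed theory whose potential space is locally symmetric. Examples are the vacuum,
Einstein-dilaton, Einstein-Maxwell and Kaluza-Klein theories, possibly enlarged
by free harmonic functions such as $H$. Call a smooth map $f$ from a domain in
that space to $\T$ a \emph{point transformation} if $f\circ\hat X$ is harmonic for
every local axisymmetric seed $(h,\hat X)$. This includes methods that recompute
the conformal factor of the Weyl metric, such as Theorem~2 of \cite{Y1}, because
that factor drops out of the harmonic map equation.

Every geodesic of the seed space with squared speed $\epsilon\in\{0,\pm1\}$ gives
a seed, with $h=dr^2+(r^2-\epsilon)d\Omega^2$ and affine parameter determined by
$d\chi=dr/(r^2-\epsilon)$. Applying (\ref{comp}) to these seeds gives
$\nabla df=0$. So $f$ has constant rank and its image is locally totally
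geodesic. Rank five is impossible: $\T$ would then be locally symmetric, contrary
to (\ref{dR}). This establishes

\begin{thm}\label{t2}
Let $\alpha>0$ and $\alpha\ne\sqrt3$. The connected totally geodesic submanifolds
of $\T$ of dimension $2$, $3$ or $4$ are the open parts of {\rm(i)--(iv)}, of the
two-dimensional factors of {\rm(i)--(iii)}, and of the products of a geodesic of
such a factor with $\mathbb R$. Consequently, a point transformation of rank at
least two generates only solutions that are uncharged or static.
\end{thm}

A point transformation has to work for all seeds. One might still hope for a
special map $f$, not totally geodesic, that works for a single Kerr metric. We
finally rule this out when $f$ is analytic at spatial infinity.

Take a Kerr metric of mass $M=1$ and rotation parameter $a\ne0$. In
Boyer-Lindquist coordinates put $x=r-1$ and $z=a\cos\vartheta$. The Ernst
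potential is $(1-\xi)/(1+\xi)$ with $\xi=1/(x+iz)$. This $\xi$ is a harmonic map
into the disc with metric $|d\xi|^2/(1-|\xi|^2)^2$, and spatial infinity is
$\xi=0$. In the Kerr three-metric
\[
|Dx|^2=\frac{x^2+a^2-1}{x^2+z^2-1},\qquad
|Dz|^2=\frac{a^2-z^2}{x^2+z^2-1},\qquad D_ix\,D^iz=0 .
\]
Let $f$ be a real-analytic map from a disc around $\xi=0$ to $\T$, and suppose that
$f\circ\xi$ is harmonic for large $r$. Then (\ref{comp}) becomes
\begin{equation}\label{kerr}
(1-|\xi|^2)\left(\xi^4B_{\xi\xi}+\bx^4B_{\bx\bx}\right)
+|\xi|^2\left(\xi^2+\bx^2+2(2a^2-1)|\xi|^4\right)B_{\xi\bx}=0 .
\end{equation}
Since $a\ne0$, this holds on an open set of values of $\xi$, and hence on the
whole disc.

We expand $B$ in a frame that is parallel along the rays through $\xi=0$. If the
Taylor terms of degree at most $l-2$ vanish, the term of degree $l$ satisfies
\begin{equation}\label{lead}
\xi^4B_{\xi\xi}+\bx^4B_{\bx\bx}+|\xi|^2(\xi^2+\bx^2)B_{\xi\bx}=0 .
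\end{equation}
Write this term of $B_{\xi\bx}$ as $\sum_{k=0}^ld_k\xi^{l-k}\bx^k$, where
$d_{l-k}=\bar d_k$ and $d_k=0$ outside this range. For $l\le3$, comparison of
coefficients gives
\[
B_{\xi\xi}=-\sum_{k=0}^l(d_{k-1}+d_{k-3})\xi^{l-k}\bx^k,\qquad
d_{k-1}+d_{k-3}=0\quad(l<k<4).
\]
The terms with $l=0,1$ therefore vanish, so $B=O(|\xi|^2)$ and the formula applies
to $l=2,3$ as well. For $l=2$ the vector $d_0$ is imaginary and $d_1$ is real.

With $R^0$ the curvature of the disc, the Ricci identity reads
\begin{equation}\label{C}
C:=\nabla_{\bx}B_{\xi\xi}-\nabla_\xi B_{\xi\bx}
=R(f_{\bx},f_\xi)f_\xi-df\big(R^0(\partial_{\bx},\partial_\xi)\partial_\xi\big).
\end{equation}
The connection coefficients are $O(|\xi|)$, so up to terms $O(|\xi|^3)$ the
derivatives on the left are ordinary ones. We get $C(0)=0$, a linear term
$-3(d_0\xi+d_1\bx)$ built from the coefficients with $l=2$, and a quadratic term
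$-4d_0\xi^2-4d_1\xi\bx-(4\bar d_1+3d_0)\bx^2$ built from those with $l=3$. If the
quadratic term is written as $C_0\xi^2+C_1\xi\bx+C_2\bx^2$, then
\begin{equation}\label{c2}
C_2-\tfrac34C_0=\bar C_1 .
\end{equation}

Now evaluate the right side of (\ref{C}). At the origin write
$f_\xi=\frac12(Y-iZ)$ and $V=\xi f_\xi+\bx f_{\bx}$, so that
$R(f_{\bx},f_\xi)=-\frac i2R(Y,Z)$. The condition $C(0)=0$ says that
\begin{equation}\label{c0}
R(Y,Z)Y=4Z,\qquad R(Y,Z)Z=-4Y .
\end{equation}
Since $B=O(|\xi|^2)$ and $\nabla R^0=0$, the next two Taylor terms come only from
differentiating $R$. They are
\[
-\tfrac i2(\nabla_VR)(Y,Z)f_\xi\qquad\hbox{and}\qquad
-\tfrac i4(\nabla^2_{VV}R)(Y,Z)f_\xi .
\]
In the first of these the coefficient of $\xi$ must be imaginary and that of
$\bx$ real. As $\alpha\delta\ne0$, this means that
\begin{equation}\label{c1}
T(Y,Z)+T(Z,Y)=0,\qquad T(Y,Y)+T(Z,Z)=0 .
\end{equation}
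We claim that (\ref{c2})--(\ref{c1}) force $m_Y=m_Z=0$.

Suppose first that $j\neq0$. The $e_2$-components of (\ref{c1}) give $s(Y,Z)=0$
and $s(Y,Y)=-s(Z,Z)$. Hence $m_Z=t\bar m_Y$ with $t=\pm1$, and $j=-t\,s(Y,Y)$. The
Maxwell part of the second equation in (\ref{c1}) is then
\[
2i\,s(Y,Y)\,(tY_2\bar m_Y+Z_2m_Y)=0 .
\]
Since $s(Y,Y)\neq0$, the numbers $m_Y$ and $\bar m_Y$ are independent over
$\mathbb R$. So $Y_2=Z_2=0$.

Differentiating (\ref{dR}) once more, we find
\[
\nabla^2_{VV}R=2\alpha\delta\left([L_V,J]\otimes Q_V+Q_V\otimes[L_V,J]
+J\otimes Q'+Q'\otimes J\right),
\]
where $Q'=[L_V,Q_V]-Q_{L_VV}$. Up to terms of the form $W\wedge e_2$, this
operator equals $\hat V\wedge L_Ve_2=\alpha|m_V|^2J$. An operator $W\wedge e_2$
maps $Y$ and $Z$ to multiples of $e_2$, which are orthogonal to $Y$ and $Z$.
Therefore, modulo $e_2$,
\[
C_0\xi^2+C_1\xi\bx+C_2\bx^2=-i\alpha^2\delta j\,|m_V|^2\,Jf_\xi .
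\]
The coefficient of $\xi\bx$ in $|m_V|^2$ is $\frac12(|m_Y|^2+|m_Z|^2)>0$. So,
modulo $e_2$, the left side of (\ref{c2}) is a multiple of $Jf_\xi$, and the right
side is a non-zero multiple of $Jf_{\bx}$. These two vectors are independent
because $j\ne0$, and we have a contradiction.

Suppose next that $j=0$ while $m_Y$, $m_Z$ are not both zero. Equations
(\ref{c0}) are unchanged by a rotation of the pair $(Y,Z)$, so we may take $m_Z=0$
and $m_Y=m\ne0$. By (\ref{Rc}) they imply
\begin{gather*}
g_Y=\tfrac i2c_3g_Z,\qquad Y_2=0,\qquad c\,g_Z+\alpha Z_2\bar c=-4m,\\
c\,g_Y=ic_3m,\qquad \alpha\,{\rm Re}(cm)=4Z_2 .
\end{gather*}
The third relation shows that $c\neq0$. Also
$c_3^2-|c|^2=\langle R(Y,Z)Y,Z\rangle=4\langle Z,Z\rangle\ge0$, so $c_3\ne0$. The
first and fourth relations give $c\,g_Z=2m$, and then the third gives
$\alpha Z_2\bar c=-6m$. Thus $Z_2\neq0$, and the last relation becomes
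$-\alpha^2|c|^2/6=4$. This is impossible, and the claim follows.

We now know that $dv=dw=0$ at $\xi=0$. Suppose that $v$ and $w$ are not both
constant, and let $l\ge2$ be the lowest degree of a non-constant Taylor term of
either of them. Call this term $P=\sum P_k\xi^{l-k}\bx^k$. By (\ref{geo}), every
connection term in the $v$- and $w$-components of $B$ contains $dv$ or $dw$, and
so is $O(|\xi|^{l-1})$. Hence the ordinary Hessian of $P$ satisfies (\ref{lead}).
Let $k$ be the least index with $P_k\ne0$. The coefficient of $\xi^{l-k+2}\bx^k$
in (\ref{lead}) is $(l-k)(l-1)P_k$, so $k=l$. But then $P=P_l\bx^l$, which is not
real. Thus $v$ and $w$ are constant, and we have

\begin{thm}\label{t3}
Let $\alpha>0$ and $\alpha\neq\sqrt3$, and let $\xi$ belong to a Kerr metric with
positive mass and non-zero angular momentum. Suppose that the five EMD potentials
are real-analytic functions of $\xi$ near $\xi=0$. Suppose also that they satisfy
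the harmonic map equation on the Kerr three-metric, or equivalently in its Weyl
coordinates. Then the Maxwell field vanishes.
\end{thm}

The restriction on the coupling in Theorems \ref{t2} and \ref{t3} is sharp. For
$\alpha=0$ the Kerr-Newman solution, and for $\alpha=\sqrt3$ the rotating
Kaluza-Klein black hole \cite{FZB}, come from Kerr by isometries of $\T$ and are of
the excluded form. The theorems restrict the ways of constructing rotating
solutions and say nothing against their existence. We have not classified the
non-static solutions with a prescribed three-metric, and Theorem \ref{t3} does
not cover maps that are singular at $\xi=0$.

Gal'tsov, Garc\'{\i}a and Kechkin \cite{GGK} showed that no \emph{isometry} of
$\T$ can charge a solution unless $\alpha=0$ or $\sqrt3$. Theorems \ref{t2} and
\ref{t3} extend this obstruction to maps that need not come from isometries. The
search for such more general structures was proposed in \cite{MNQ}.

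Recent related work is due to Bixano and Matos. They use an ansatz with
two-dimensional subspaces of constant curvature in \cite{BM1}, and prove a no-go
result for a class of conformal Carter metrics in \cite{BM2}. In \cite{BM3} they
study the one-potential solutions, and obtain for geodesics the last step leading
to (iv) above.

\begin{thebibliography}{99}

\bibitem{GHS} D. Garfinkle, G. Horowitz and A. Strominger, Phys. Rev. D {\bf 43},
3140 (1991).

\bibitem{Y1} S. Yazadjiev, \emph{Exact static solutions in
Einstein-Maxwell-Dilaton gravity with arbitrary dilaton coupling parameter},
arXiv:gr-qc/0101078.

\bibitem{Y2} S. Yazadjiev, \emph{Exact static solutions in four dimensional
Einstein-Maxwell-Dilaton gravity}, arXiv:gr-qc/9906048.

\bibitem{GGK} D. Gal'tsov, A. Garc\'{\i}a and O. Kechkin, J. Math. Phys.
{\bf 36}, 5023 (1995), arXiv:hep-th/9504155.

\bibitem{Morrey} C. B. Morrey, Amer. J. Math. {\bf 80}, 198 (1958).

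\bibitem{ES} J. Eells and J. Sampson, Amer. J. Math. {\bf 86}, 109 (1964).

\bibitem{NK} G. Neugebauer and D. Kramer, Ann. Phys. (Leipzig) {\bf 24}, 62
(1969).

\bibitem{MNQ} T. Matos, D. N\'u\~nez and H. Quevedo, Phys. Rev. D {\bf 51}, R310
(1995), arXiv:gr-qc/9510042.

\bibitem{Wiseman} A. Wiseman, Phys. Rev. D {\bf 61}, 084014 (2000).

\bibitem{Sh} K. Shiraishi, J. Math. Phys. {\bf 34}, 1480 (1993).

\bibitem{FZB} V. Frolov, A. Zelnikov and U. Bleyer, Ann. Phys. (Leipzig)
{\bf 44}, 371 (1987).

\bibitem{BM1} L. Bixano and T. Matos, \emph{Generalized Ernst potentials for
arbitrary dilatonic theories}, arXiv:2603.02384.

\bibitem{BM2} L. Bixano and T. Matos, \emph{Potential-space geometry and scalar
rigidity of the Pleba\'nski-Demia\'nski ansatz without a cosmological constant},
arXiv:2609.26391.

\bibitem{BM3} L. Bixano and T. Matos, \emph{Harmonic branches of
Einstein-Maxwell-scalar field gravity: exact solutions and regularity},
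arXiv:2610.29089.

\end{thebibliography}

\end{document}
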